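\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\McL}{\mathrm{McL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Syl}{\mathrm{Syl}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\udot}{{}^{\textstyle .}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[The $3$-local characterisation of $\McL$]{A short proof of the improved $3$-local characterisation of $\McL$ and its automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parker and Stroth strengthened the Parker--Rowley characterisation of $\McL$ and $\Aut(\McL)$ by removing an assumption on the centralizers of non-$3$-central elements of order $3$. We give a short proof of their theorem. Their two character theoretic identification theorems, and their appeal to the Smith--Tyrer theorem, are replaced by a single criterion for a normal subgroup. Its proof uses one virtual character with three constituents, and needs no character tables and no computer.
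\end{abstract}

\maketitle

\section{Introduction}

This article concerns the recognition of the McLaughlin group $\McL$ from two of its $3$-local subgroups, the normalizer of the centre of a Sylow $3$-subgroup and the normalizer of an elementary abelian subgroup of order $3^4$. Our purpose is to give a simpler proof of the following theorem, which Parker and Stroth \cite{PS} established for use in their study of groups with a large $3$-subgroup.

\begin{theorem}[Parker and Stroth]\label{main}
Let $S$ be a Sylow $3$-subgroup of the finite group $G$, put $Z=Z(S)$, and let $J\le S$ be elementary abelian of order $3^4$. If
\begin{enumerate}
\item $O^{3'}(N_G(Z))\approx 3^{1+4}_+.2\udot\Alt(5)$,
\item $O^{3'}(N_G(J))\approx 3^4.\Alt(6)$, and
\item $C_G(O_3(C_G(Z)))\le O_3(C_G(Z))$,
\end{enumerate}
then $G$ is isomorphic to $\McL$ or to $\Aut(\McL)$.
\end{theorem}

Parker and Rowley had earlier reached this conclusion under a stronger assumption. We quote their result \cite[Theorem 1.1]{PR} in the form recorded in \cite[Section 1]{PS}.

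\begin{theorem}[Parker and Rowley]\label{PRthm}
Assume the hypotheses of Theorem~\ref{main} and, in addition, that
\begin{equation}\label{extra}
C_G(O_3(C_G(j)))\le O_3(C_G(j))\quad\text{for all } j\in J^\#.
\end{equation}
Then $G$ is isomorphic to $\McL$ or to $\Aut(\McL)$.
\end{theorem}

The content of \cite{PS} is that \eqref{extra} follows from (i)--(iii). This is what we reprove, and, exactly as in \cite{PS}, Theorem~\ref{PRthm} then names the group. The problem is to show that $C_G(y)$ normalizes $J$ when $y\in J^\#$ is not $3$-central.

Parker and Stroth first apply the theorem of Smith and Tyrer \cite{ST} to control centralizers in $C_G(y)/\gen y$, and then divide into two cases. One case is settled by transfer and a character theoretic result of Camina and Collins \cite[Proposition 5]{CC}. The other requires a new identification theorem for groups with a subgroup $3^3{:}\Sym(4)$, proved by Suzuki's method of special classes. In the arXiv version of \cite{PS}, a {\sc Magma} calculation yields four possible partial character tables, each of which is then analysed using structure constants and congruences. The journal version rests on the same two identification theorems. Astill \cite[Theorem A]{Astill} used Suzuki's method and a computer on a closely related configuration.

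We use none of these results, and we treat the two cases together. Our tool is the following statement.

\begin{theorem}\label{crit}
Let $X$ be a finite group, $T\in\Syl_3(X)$, and let $T_0$ be a subgroup of index $3$ in $T$ which is strongly closed in $T$ with respect to $X$. Let $t\in X$ be an involution such that no conjugate of $t$ inverts an element of $T\setminus T_0$. Then $T\cap\gen{t^X}\le T_0$.
\end{theorem}

The proof, in Section 2, combines two classical ideas. The first is to extend a character of a Sylow subgroup to the whole group by means of Brauer's characterisation of characters \cite{Brauer}; see also Brou\'e and Puig \cite{BP}. The second, due to Brauer and Suzuki, is to sum a virtual character with few constituents over products of two involutions; see \cite{Suzuki}. What makes them effective here is that our virtual character takes only the values $0$ and $3$. This alone forces it to have three constituents, without any information about centralizers.

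In Section 3 we apply Theorem~\ref{crit} twice. The first application gives a normal subgroup $X$ of $C_G(y)$ with Sylow $3$-subgroup $J$ and with $N_X(J)/J$ a four-group. The second gives three normal subgroups of $X$, whose commutators show that $J$ is normal in $X$. The preparatory Lemmas~\ref{basic}--\ref{signal}, and the strong closure assertion in Lemma~\ref{closed}, adapt arguments from \cite[Section 3]{PS}, which in turn builds on \cite[Section 5]{PR}. We prove all of them, so Theorem~\ref{PRthm} is the only result taken from those two papers.

All groups are finite. Notation is as in \cite{Gor}, and $\approx$ gives the shape of a group in {\sc Atlas} notation. Thus $3^{1+4}_+$ is extraspecial of order $3^5$ and exponent $3$, and $2\udot\Alt(5)\cong\SL_2(5)$. A subgroup $T_0\le T$ is \emph{strongly closed} in $T$ with respect to $X$ if $T_0^g\cap T\le T_0$ for all $g\in X$. By Burnside's Theorem we mean the fact that a group in which a Sylow $3$-subgroup is central in its normalizer has a normal $3$-complement \cite[Theorem 7.4.3]{Gor}.

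\section{Proof of Theorem~\ref{crit}}

Assume the hypotheses of Theorem~\ref{crit}. Write $g_3$ for the $3$-part of $g\in X$, and define a class function on $X$ by
$$\eta(g)=\begin{cases}0&\text{if $g_3$ is conjugate to an element of $T_0$,}\\ 3&\text{otherwise.}\end{cases}$$
Strong closure shows that $\eta$ has the value $3$ on $T\setminus T_0$.

\begin{lemma}\label{eta}
We have $\eta=k1_X+\alpha+\beta$, where $k\in\{1,2\}$ and each of $\alpha$, $\beta$ is an irreducible character of $X$ or the negative of one.
\end{lemma}

\begin{proof}
The restriction of $\eta$ to $T$ is the virtual character $3\cdot 1_T-(1_{T_0})^T$. Any nilpotent subgroup of $X$ is conjugate to some $E=E_1\times E_2$ with $E_1\le T$ and $E_2$ a $3'$-group, and $\eta|_E$ is the inflation of $\eta|_{E_1}$. Hence $\eta$ restricts to a virtual character of every nilpotent subgroup. By Brauer's characterisation of characters \cite[Theorem 8.4]{Isaacs}, $\eta$ is a virtual character of $X$.

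The integer $k=(\eta,1_X)$ is the average value of $\eta$. Both $0$ and $3$ occur as values, so $k\in\{1,2\}$. Since $\eta^2=3\eta$, we get $(\eta,\eta)=3k=k^2+2$. Thus $\eta-k1_X$ has norm $2$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
Let $a,b\in t^X$. Then $a$ inverts $ab$ and hence inverts $(ab)_3$. By hypothesis $(ab)_3$ is not conjugate into $T\setminus T_0$, and so $\eta(ab)=0$. In a representation affording an irreducible character $\chi$, the class sum of $t^X$ acts as the scalar $|t^X|\chi(t)/\chi(1)$. Therefore
$$\sum_{a,b\in t^X}\chi(ab)=|t^X|^2\,\frac{\chi(t)^2}{\chi(1)},$$
and this formula remains true with $-\chi$ in place of $\chi$. Together with $\eta(1)=\eta(t)=0$, it gives
$$k+\alpha(1)+\beta(1)=0,\qquad k+\alpha(t)+\beta(t)=0,\qquad k+\frac{\alpha(t)^2}{\alpha(1)}+\frac{\beta(t)^2}{\beta(1)}=0.$$
By the first two equations, $d=\alpha(1)-\alpha(t)$ is also equal to $\beta(t)-\beta(1)$. Adding the first and third equations and subtracting twice the second, we find
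$$0=\frac{d^2}{\alpha(1)}+\frac{d^2}{\beta(1)}=\frac{-kd^2}{\alpha(1)\beta(1)}.$$
So $d=0$, and $t$ lies in the kernel of every constituent of $\eta$. Consequently $\eta(g)=\eta(1)=0$ for all $g\in\gen{t^X}$, and therefore $T\cap\gen{t^X}\le T_0$.
\end{proof}

\section{The proof of Theorem~\ref{main}}

The following is in force throughout this section.

\begin{hyp}\label{H}
The group $G$ and its subgroups $S$, $Z$ and $J$ satisfy the assumptions of Theorem~\ref{main}.
\end{hyp}

Following \cite{PR,PS}, put
$$L=N_G(Z),\quad L_*=O^{3'}(L),\quad Q=O_3(L_*),\quad M=N_G(J),\quad M_*=O^{3'}(M).$$
Then $Q\cong3^{1+4}_+$, $L_*/Q\cong\SL_2(5)$ and $|S|=3^6$. As $L_*$ is generated by the $L$-conjugates of $S$, it centralizes $Z$. Hence $Q=O_3(C_G(Z))$, and assumption (iii) shows that $C_G(Q)=Z(Q)=Z$ has order $3$.

We have $M_*/J\cong\Alt(6)$, so $M_*$ contains a Sylow $3$-subgroup of $G$. As $|Z|=3$, it follows that $M_*$ does not centralize $J$. The irreducible $\GF(3)\Alt(6)$-modules have dimensions $1$, $4$, $6$ and $9$ \cite{ModAtlas}, and so $J$ is the natural module for $M_*/J\cong\Omega_4^-(3)$. Let $q$ be the associated quadratic form. The module is absolutely irreducible, so each element of $M$ multiplies $q$ by $\pm1$.

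We write $J$ additively when convenient, and call $v\in J^\#$ \emph{singular} if $q(v)=0$. We use these standard properties of the natural module. There are $20$ singular vectors, and $M_*$ permutes them transitively. Every hyperplane contains a singular vector. If $v$ is singular, then $v^\perp\setminus\gen v$ contains no singular vector. No element of $M_*$ induces a transvection.

\begin{lemma}\label{basic}
\begin{enumerate}
\item A $3$-subgroup of $G$ which contains $J$ lies in $M$ and contains no other conjugate of $J$.
\item If $J\le Y\le M$, then $N_G(Y)\le M$.
\item If $J\le Y\le G$, then elements of $J$ which are conjugate in $Y$ are conjugate in $N_Y(J)$.
\item $S=QJ$ and $J\cap Q=Z^\perp$. An element of $J^\#$ is $G$-conjugate into $Z$ if and only if it is singular.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_1\in\Syl_3(M)$ and suppose that $B\ne J$ is an abelian subgroup of $S_1$ of order $3^4$. Either $|B\cap J|=27$ and $B$ induces transvections on $J$, or $S_1=BJ$ and $B\cap J$ is a subgroup of $Z(S_1)$ of order $9$. Neither is possible. So every Sylow $3$-subgroup of $G$ has exactly one abelian subgroup of order $3^4$, and (i) follows.

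In (ii), if $g\in N_G(Y)$, then $J^g\le M$. Hence $JJ^g$ is a $3$-group and $J^g=J$. In (iii), suppose $a^g=b$ with $a,b\in J$ and $g\in Y$. Then $J$ and $J^g$ lie in $C_Y(b)$, so by (i) and Sylow's Theorem $J^{gc}=J$ for some $c\in C_Y(b)$, and $a^{gc}=b$.

Since $Q$ has no abelian subgroup of order $3^4$, we have $S=QJ$ and $|J\cap Q|=27$. Now $S$ fixes one of the ten singular $1$-spaces, and any $1$-space fixed by $S$ lies in $Z(S)=Z$. Hence $Z$ is singular and $Z^\perp$ is the only $S$-invariant hyperplane, so $J\cap Q=Z^\perp$. The last assertion follows from (iii) and the transitivity of $M_*$ on singular vectors.
\end{proof}

\begin{lemma}\label{L}
\begin{enumerate}
\item The involution in $L_*/Q$ inverts $Q/Z$, and $C_{L_*}(x)$ is a $3$-group for all $x\in Q\setminus Z$.
\item $Z$ is the only $G$-conjugate of $Z$ contained in $Q$.
\item $C_L(j)\le M$ for all $j\in J\setminus Z$.
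\item If $U\le J$ has order $9$ and contains a singular vector, then $N_G(U)\le M$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $C_G(Q)=Z=\Phi(Q)$, non-trivial $3'$-elements of $L$ act non-trivially on $Q/Z$. Elements of order $5$ therefore act irreducibly, and the central involution of $L_*/Q$ acts as $-1$. So the stabilizer in $L_*/Q$ of a non-trivial element of $Q/Z$ has order $1$ or $3$. This gives (i).

The group $S=QJ$ centralizes $(J\cap Q)/Z$, which has order $9$. By the previous paragraph, the ten Sylow $3$-subgroups of $L_*/Q$ give ten conjugates of $(J\cap Q)/Z$ which intersect pairwise trivially. These cover all $80$ non-trivial elements of $Q/Z$. Thus each element of $Q\setminus Z$ is conjugate into $Z^\perp\setminus Z$, and (ii) follows from Lemma~\ref{basic}(iv).

In (iii), $C_L(j)$ normalizes a $3$-group containing $J$, namely $C_{L_*}(j)$ if $j\in Q$ and $Q\gen j=S$ otherwise. So Lemma~\ref{basic}(i) and (ii) apply. In (iv) we may assume $Z\le U$. Then $J\le C_G(U)\le M$ by (iii), and we use Lemma~\ref{basic}(ii) again.
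\end{proof}

\begin{lemma}\label{signal}
$J$ normalizes no non-trivial $3'$-subgroup of $G$, and $C_G(J)=J$.
\end{lemma}

\begin{proof}
Suppose $R\neq1$ is a $3'$-subgroup normalized by $J$. By coprime action \cite[8.3.4]{KS}, $R$ is generated by the centralizers in $R$ of the hyperplanes of $J$. Each hyperplane contains a singular vector, so after conjugating in $M$ we may assume $C_R(Z)\ne1$. Now $[C_R(Z),J\cap Q]\le R\cap Q=1$ and $C_Q(J\cap Q)=J\cap Q$. Thompson's $A\times B$ Lemma \cite[Theorem 5.3.4]{Gor} yields $C_R(Z)\le C_G(Q)=Z$, a contradiction.

Finally, $J$ is a central Sylow $3$-subgroup of $C_G(J)$, so $C_G(J)=J\times O_{3'}(C_G(J))=J$.
\end{proof}

\begin{lemma}\label{det}
Every element of $M$ which preserves $q$ has determinant $1$ on $J$.
\end{lemma}

\begin{proof}
Suppose $g\in M$ preserves $q$ and has determinant $-1$. Multiplying by an element of $M_*$, we may assume that $g$ centralizes $Z$. Then $g$ normalizes $S=QJ$ and centralizes $J/Z^\perp$, so it induces a reflection on $W=Z^\perp/Z$. The two eigenspaces of $g$ on $W$ are perpendicular and $W$ has no singular vectors. Hence $q$ takes the same non-zero value on both eigenspaces.

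The structure of $\SL_2(5)$ gives $N_{L_*}(S)=S\gen f$, where $f$ has order $4$ and inverts $S/Q$. Also $f\in M$ by Lemma~\ref{basic}(ii), and $f^2$ inverts $W$ by Lemma~\ref{L}(i). As $f$ centralizes $Z$ and inverts $J/Z^\perp\cong S/Q$, it multiplies $q$ by $-1$. The commutator $[g,f]$ lies in $N_{L_*}(S)$ and preserves $q$, so it lies in $S\gen{f^2}$ and acts on $W$ as $\pm1$. Thus $g^f=\pm g$ on $W$, and $f$ permutes the two eigenspaces of $g$. This is impossible, because $f$ changes the sign of $q$.
\end{proof}

Now let $y$ be any element of $Z^\perp\setminus Z$, so that $y$ is non-singular, and put
$$H=C_G(y),\qquad K=C_M(y),\qquad T=C_S(y)=JC_Q(y).$$
Our goal is to prove $H=K$. We have $|T|=3^5$ and $y$ is not conjugate into $Z$, so $T\in\Syl_3(H)$. Also $N_H(Z)\le K$ by Lemma~\ref{L}(iii).

Since $q$ has minus type, $y^\perp$ has an orthogonal basis $x_1,x_2,x_3$ with $q(x_i)=-q(y)$. The vectors $y+x_i$ are singular, and we may choose signs so that $z=x_1+x_2+x_3$ generates $Z$. The $\pm x_i$ are the only vectors of $y^\perp$ on which $q$ equals $-q(y)$, so the isometries of $y^\perp$ are the monomial matrices. The group $K$ fixes $y$ and hence preserves $q$. By Lemmas~\ref{signal} and \ref{det},
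$$\Alt(4)\cong\Omega_3(3)\cong C_{M_*}(y)/J\le K/J\le\SO_3(3)\cong\Sym(4).$$
The stabilizer of $Z$ in $\SO_3(3)$ consists of the three even permutation matrices and the negatives of the three odd ones. So the elements of $T\setminus J$ permute $x_1,x_2,x_3$ cyclically, and we have the following.
\begin{equation}\label{outside}
\parbox{0.85\textwidth}{\emph{If $s\in N_H(Z)\setminus T$, then $s$ inverts $Z$ and $T/J$, and $C_J(s)=\gen{y,x_i-x_j}$ for some $i\ne j$. In particular $C_J(s)$ has order $9$ and contains no singular vector.}}
\end{equation}

Let $A=\{1,t_1,t_2,t_3\}$ be a Sylow $2$-subgroup of $C_{M_*}(y)$, numbered so that $t_i$ fixes $x_i$ and inverts the other two basis vectors of $y^\perp$. The three involutions are conjugate in $K$. Set $t=t_1$.

\begin{lemma}\label{invol}
We have $\gen{y,x_i}\in\Syl_3(C_H(t_i))$ for $1\le i\le3$. No $H$-conjugate of $t$ inverts $z$.
\end{lemma}

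\begin{proof}
Centralizers of involutions in $\Sym(4)$ are $2$-groups, so $U=\gen{y,x_i}=C_J(t_i)$ is a Sylow $3$-subgroup of $C_K(t_i)$. By Lemma~\ref{L}(iv), $N_H(U)\le K$. Hence $U\in\Syl_3(C_H(t_i))$.

If $s\in t^H$ inverts $z$, then \eqref{outside} shows that $C_J(s)$ is a Sylow $3$-subgroup of $C_H(s)$ containing no singular vector. It is conjugate to $\gen{y,x_1}$, which does contain a singular vector. This contradicts Lemma~\ref{basic}(iv).
\end{proof}

The next lemma verifies the hypotheses of Theorem~\ref{crit} in $H$.

\begin{lemma}\label{closed}
$J$ is strongly closed in $T$ with respect to $H$, and no $H$-conjugate of $t$ inverts an element of $T\setminus J$.
\end{lemma}

\begin{proof}
Let $u\in T\setminus J$. Then $C_J(u)=\gen{y,z}$, so $P=C_T(u)=\gen{y,z,u}$ is abelian of order $27$. Write $u=jw$ with $w\in C_Q(y)\setminus J$ and $j=c_0y+c_1x_1+c_2x_2+c_3x_3\in J$. As $w^3=1$ and $w$ permutes the $x_i$ cyclically, $u^3=(c_1+c_2+c_3)z$. If $u^3\neq1$, then $Z=\Phi(P)$. If $u^3=1$, then $j\in Z^\perp\le Q$, so $P\le Q$ and $Z$ is the only conjugate of $Z$ in $P$ by Lemma~\ref{L}(ii). In both cases
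$$N_H(P)\le N_H(Z).$$
By \eqref{outside}, no element of $N_H(Z)\setminus T$ centralizes $u$. Hence $P$ is self-normalizing in $C_H(u)$, and so $P\in\Syl_3(C_H(u))$. Since $|P|<|J|$, $u$ is not $H$-conjugate into $J$. This proves the first assertion.

Burnside's Theorem gives $C_H(u)=RP$ with $R=O_{3'}(C_H(u))$. Suppose $s\in t^H$ inverts $u$. Then $s$ normalizes $C_H(u)$, so $P^s=P^r$ for some $r\in R$. The element $sr^{-1}$ lies in $N_H(P)\le N_H(Z)$ and inverts $u$. It is therefore not in $T$, and by \eqref{outside} it inverts $z$. Thus $c=z^{-1}z^s$ lies in $z^{-2}R=zR$, and $s$ inverts $c$. The subgroup of order $3$ in $\gen c$ is a Sylow $3$-subgroup of $RZ$, so it is $H$-conjugate to $Z$. It is inverted by $s$, contrary to Lemma~\ref{invol}.
\end{proof}

\begin{theorem}\label{HK}
Under Hypothesis~\ref{H}, $C_G(y)\le M$ for every $y\in Z^\perp\setminus Z$.
\end{theorem}

\begin{proof}
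Let $X=\gen{t^H}\gen y$, a normal subgroup of $H$. Lemma~\ref{closed} and Theorem~\ref{crit} give $T\cap\gen{t^H}\le J$, and so $T\cap X\le J$. On the other hand, $X$ contains $A$, $[J,A]=y^\perp$ and $y$. Hence $J\in\Syl_3(X)$. Now $N_X(J)/J$ is a normal $3'$-subgroup of $K/J$ containing $JA/J$, and therefore
$$N_X(J)=JA.$$
By Lemma~\ref{basic}(iii), elements of $J$ which are conjugate in $X$ are conjugate under $A$. This has two consequences. First, each hyperplane $x_i^\perp$ is strongly closed in $J$ with respect to $X$. Second, for $j\neq i$, $x_i$ is not $X$-conjugate into $\gen{y,x_j}$. So, by Lemma~\ref{invol}, no two of $t_1,t_2,t_3$ are conjugate in $X$.

We claim that no $s\in t_i^X$ inverts an element $v\in J\setminus x_i^\perp$. Suppose otherwise. If $C_A(v)=1$, then $J$ is a self-normalizing Sylow $3$-subgroup of $C_X(v)$, and so $C_X(v)=J$ by Burnside's Theorem and Lemma~\ref{signal}. If $C_A(v)\ne1$, then $v\in\gen{y,x_j}$ for some $j$. As $v\notin x_i^\perp$, we get $\gen{y,v}=\gen{y,x_i}$, and so $C_X(v)\le M$ by Lemma~\ref{L}(iv). In both cases $J\le C_X(v)\le M$. Since $s$ normalizes $C_X(v)$, Lemma~\ref{basic}(ii) gives $s\in N_X(J)=JA$. Thus $s$ is $J$-conjugate to an involution of $A$, which must be $t_i$. But $t_i$ does not invert $v$, because the $x_i$-coordinate of $v$ is non-zero. This proves the claim.

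Put $X_i=\gen{t_i^X}$ and $Y=X_1\cap X_2\cap X_3$. Applying Theorem~\ref{crit} in $X$, we obtain $J\cap X_i\le x_i^\perp$ for each $i$. So the Sylow $3$-subgroup $J\cap Y$ of $Y$ lies in the central subgroup $\gen y$. Burnside's Theorem and Lemma~\ref{signal} now show that $Y\le\gen y$.

For $j\ne i$ we have $x_i\in[J,t_j]\le X_j$. As $X_1$, $X_2$ and $X_3$ are normal in $X$, it follows that $[x_i,X_i]\le Y\le\gen y$. Hence $X_i$ normalizes $\gen{y,x_i}$, and $X_i\le M$ by Lemma~\ref{L}(iv). Therefore $J\cap X_i=O_3(X_i)$ is normal in $X$. These three subgroups generate $J$ together with $y$, so $J=O_3(X)$ is normal in $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $j\in J^\#$. If $j$ is singular, then $\gen j$ is conjugate to $Z$, and \eqref{extra} holds for $j$ by assumption (iii). If $j$ is non-singular, then $j^\perp$ contains a singular vector, so $j$ is $M_*$-conjugate to an element of $Z^\perp\setminus Z$. By Theorem~\ref{HK}, $J$ is normal in $C_G(j)$, and Lemma~\ref{signal} gives
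$$C_G(O_3(C_G(j)))\le C_G(J)=J\le O_3(C_G(j)).$$
Thus \eqref{extra} holds, and $G\cong\McL$ or $G\cong\Aut(\McL)$ by Theorem~\ref{PRthm}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Astill} S. Astill, \emph{Odd characterizations of almost simple groups}, PhD thesis, University of Birmingham, 2009; arXiv:1209.5542.

\bibitem{Brauer} R. Brauer, A characterization of the characters of groups of finite order, \emph{Ann. of Math.} (2) 57 (1953), 357--377.

\bibitem{BP} M. Brou\'e and L. Puig, Characters and local structure in $G$-algebras, \emph{J. Algebra} 63 (1980), 306--317.

\bibitem{CC} A. R. Camina and M. J. Collins, Finite groups admitting automorphisms with prescribed fixed points, \emph{Proc. London Math. Soc.} (3) 28 (1974), 45--66.

\bibitem{Gor} D. Gorenstein, \emph{Finite Groups}, second edition, Chelsea, New York, 1980.

\bibitem{Isaacs} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, New York, 1976.

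\bibitem{ModAtlas} C. Jansen, K. Lux, R. Parker and R. Wilson, \emph{An Atlas of Brauer Characters}, Oxford University Press, 1995.

\bibitem{KS} H. Kurzweil and B. Stellmacher, \emph{The Theory of Finite Groups: An Introduction}, Springer, New York, 2004.

\bibitem{PR} C. Parker and P. Rowley, A $3$-local identification of the alternating group of degree $8$, the McLaughlin simple group and their automorphism groups, \emph{J. Algebra} 319 (2008), 1752--1775.

\bibitem{PS} C. Parker and G. Stroth, An improved $3$-local characterization of McL and its automorphism group, \emph{J. Algebra} 406 (2014), 69--90; arXiv:1201.1077.

\bibitem{ST} S. D. Smith and A. P. Tyrer, On finite groups with a certain Sylow normalizer I, II, \emph{J. Algebra} 26 (1973), 343--367.

\bibitem{Suzuki} M. Suzuki, Applications of group characters, in \emph{Proc. Sympos. Pure Math.}, Vol.~1, Amer. Math. Soc., Providence, 1959, 88--99.

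\end{thebibliography}

\end{document}
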